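\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\KG}{\mathrm{KG}}
\newcommand{\ecd}{\mathrm{ecd}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\title[Discrete Morse theory for Kneser hypergraphs]{Discrete Morse theory for almost stable Kneser hypergraphs, or dealing cards along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the colorability defect bound for the chromatic number of a Kneser hypergraph survives when only the almost stable members of the set system are kept. This settles conjectures of P.-A.~Chen and of A.~Jafari for all values of the parameters. The proof uses (1) a cubical complex whose cells are ways of dealing $n$ cards onto $s$ piles, and (2) a discrete Morse function on it whose critical cells waste no card.
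\end{abstract}

\maketitle

\section{Introduction}

A subset of $[n]=\{1,\dots,n\}$ is called \textit{almost $s$-stable} if any two of its elements differ by at least $s$. It is called \textit{$s$-stable} if the same holds for the distance along the $n$-cycle. For a family $\F$ of non-empty subsets of $[n]$, we write $\F_s$ for its almost $s$-stable members and $\F_s^{\circ}$ for its $s$-stable members.

The \textit{Kneser hypergraph} $\KG^r(\F)$ has vertex set $\F$, and its edges are the $r$-tuples of pairwise disjoint members. Its chromatic number $\chi$ is the least number of colors with which no edge is monochromatic. The \textit{equitable colorability defect} $\ecd^s(\F)$ is the least number of points one has to delete from $[n]$ so that the rest splits into $s$ possibly empty parts, of sizes differing by at most one, none of which contains a member of $\F$.

R.~Abyazi Sani and M.~Alishahi \cite{AS} proved that
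$\chi(\KG^r(\F))\geq \ecd^r(\F)/(r-1)$.
This contains the theorems of Kneser--Lov\'asz, Alon--Frankl--Lov\'asz \cite{AFL}, and Dol'nikov--K\v{r}\'{\i}\v{z} \cite{Dol,Kriz}. In the present paper we show that the almost stable members alone force this many colors.

\begin{thm}\label{ThmKneser}
Let $r,s\geq 2$ and $\sigma=\max(r,s)$.
\begin{enumerate}
\item For every family $\F$ of non-empty subsets of $[n]$,
$$\chi\big(\KG^r(\F_s)\big)\geq \Big\lceil \frac{\ecd^{\sigma}(\F)}{r-1}\Big\rceil .$$
\item If $\F$ consists of all $k$-subsets of $[n]$ and $n\geq \sigma k$, then
$$\chi\big(\KG^r(\F_s)\big)=\Big\lceil \frac{n-\sigma(k-1)}{r-1}\Big\rceil .$$
\end{enumerate}
\end{thm}

Statement (2) answers a problem of F.~Meunier \cite{Meu}, who solved the case $s=2$. The formula was conjectured by P.-A.~Chen \cite{Chen17}. Chen proved it for $r=2$, and deduced it from earlier results when $s$ is divisible by a power of two that is at least $r$. For prime $r$ he obtained a bound with $r+s-2$ in place of $\sigma$. Statement (1) was conjectured by A.~Jafari \cite{Jaf}, who extended Chen's bound to arbitrary families. The analogous statement for $\F_r^{\circ}$, proposed by F.~Frick \cite{Frick}, is false \cite{Dan23}.

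We derive Theorem \ref{ThmKneser} from a splitting theorem. Denote by $\nu(\C)$ the largest number of pairwise disjoint members of a family $\C$.

\begin{thm}\label{ThmSplit}
Let $s\geq 2$, and let $\C_1,\dots,\C_t$ be families of non-empty subsets of $[n]$ with $\nu(\C_i)\leq s-1$ for all $i$. Then there are pairwise disjoint almost $s$-stable sets $X_1,\dots,X_s\subseteq[n]$, possibly empty, such that:
\begin{enumerate}
\item their sizes differ by at most one;
\item no $X_j$ contains a member of any $\C_i$;
\item they cover all but at most $\nu(\C_1)+\dots+\nu(\C_t)$ points of $[n]$.
\end{enumerate}
\end{thm}

Meunier \cite{Meu}, extending a conjecture of G.~Ziegler \cite{Zie} and of N.~Alon, L.~Drewnowski and T.~\L uczak \cite{ADL}, proposed the formula of Theorem \ref{ThmKneser}(2) for $s$-stable sets as well. We do not decide this cyclic problem in full, but we obtain the following.

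\begin{thm}\label{ThmCircle}
Let $r,s,k\geq 2$, $\sigma=\max(r,s)$ and $n\geq\sigma k$, and let $\F$ consist of all $k$-subsets of $[n]$. Then
$$\chi\big(\KG^r(\F_s^{\circ})\big)=\Big\lceil \frac{n-\sigma(k-1)}{r-1}\Big\rceil$$
in each of the two cases: {\rm (a)} $r\geq 2s-1$; \ {\rm (b)} $n\geq 2r(\sigma-1)^2k^3$.
\end{thm}

The cyclic formula is known for $r=s=2$ \cite{Sch}, for $r=s$ a power of two \cite{ADL}, and for $r=2$ and even $s$ \cite{Chen15}. Frick \cite{Frick} proved it for $s=2$ and for prime powers $r>6s-6$. For graphs and large $n$ it is due to J.~Jonsson \cite{Jon} if $s\geq4$, and to W.-C.~Chen, A.~Parker and S.~Zerbib \cite{CPZ} if $s=3$. For $s>r\geq 3$ only special families of parameters have been treated, see \cite{Dan25}. Case (b) covers all pairs $(r,s)$.

\medskip

Our method comes from the work of G.~Panina and A.~Zhukova \cite{PZ} on flexible polygons. They label cells by distributions of the entries $1,\dots,n$ among several sets, and pair a cell by moving its smallest movable entry. The critical cells can then be read off from the labels. We apply this rule to a different complex. Only a lower bound on the dimensions of the critical cells is needed, so the second step of \cite{PZ}, the reversal of gradient paths, plays no role here.

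The other ingredients are borrowed as follows. Discrete Morse theory was applied to the neighborhood complexes of almost stable Kneser graphs by J.~Oszt\'enyi and H.~R.~Daneshpajouh \cite{Osz,DO}. The equivariant map in Section \ref{SecColor} is of the kind used in \cite{AFL,Sar}, and its extra row is a constraint in the sense of \cite{BFZ}. The passage from prime to composite numbers follows \cite{AFL,Kriz,AS,ADL}, and the use of auxiliary points follows \cite{Chen17}. The count in Section \ref{SecCircle} is a standard argument of Hilton--Milner type; such arguments are also used in \cite{CPZ}.

\medskip

The almost $s$-stable sets are the independent sets of a power of a path. This suggests a question:

\textit{Does Theorem \ref{ThmSplit} hold for the independent sets of any graph with maximum degree less than $s$?} For $t=0$ this is the Hajnal--Szemer\'edi theorem.

\section{Preliminaries}

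We describe the complex and recall two standard tools.

\subsection*{The complex of deals}

Fix $n\geq1$ and $s\geq2$. Let $T$ be the star with center $*$ and leaves $1,\dots,s$. We call the leaves \textit{letters}, and denote by $\bar{j}$ the edge joining $*$ to $j$.

The product $\K=T^n$ is a contractible regular cell complex. Its cells are the words $w=(w_1\dots w_n)$ in the symbols
$$1,\dots,s,\qquad *,\qquad \bar 1,\dots,\bar s.$$
The dimension of $w$ is the number of its barred symbols. A facet of $w$ is obtained by replacing one symbol $\bar j$ by $j$ or by $*$. Put
$$A_j(w)=\{x\in[n]:\ w_x=j\}.$$
Informally, these are the cards dealt onto the pile $j$. The sets $A_1(w),\dots,A_s(w)$ are pairwise disjoint, and they can only grow when we pass to a face.

\begin{dfn}
The \textit{score} of the letter $j$ in $w$ is the largest size of an almost $s$-stable subset of $A_j(w)$. For $k\geq 1$, let $\U_k\subseteq\K$ consist of the cells in which some letter has score at least $k$.
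\end{dfn}

Thus $\U_k$ is a subcomplex, and it is invariant under permutations of the letters.

\subsection*{Discrete Morse functions \cite{For}}

A \textit{discrete vector field} on a regular cell complex is a collection of disjoint pairs of cells $(u,v)$ with $u$ a facet of $v$. Unpaired cells are \textit{critical}. A \textit{gradient path} is a sequence
$$u_0,\ v_0,\ u_1,\ v_1,\ \dots,\ u_m,\ v_m,\ u_{m+1},$$
where each $(u_i,v_i)$ is a pair and $u_{i+1}\neq u_i$ is a facet of $v_i$. The field is a \textit{discrete Morse function} if no such path has $u_{m+1}=u_0$.

We use the main theorem of the theory in relative form, see \cite{For} or \cite[Chapter 11]{Koz}.

\begin{thm}\label{ThmForman}
Let $Y$ be a subcomplex of a finite regular cell complex $X$. Take a discrete Morse function on $X$ in which no cell outside $Y$ is paired with a cell of $Y$. If all critical cells outside $Y$ have dimension at least $d$, then the pair $(X,Y)$ is $(d-1)$-connected.\qed
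\end{thm}

Indeed, $X$ is then built from $Y$ by elementary expansions, one for each pair, and by attaching the critical cells.

\subsection*{Dold's theorem \cite{Dold}}

\begin{thm}\label{ThmDold}
Let a non-trivial finite group act on an $m$-connected complex $X$, and let it act freely and orthogonally on the sphere $S^m$. Then there is no equivariant map $X\to S^m$.\qed
\end{thm}

\section{Pairing on the complex $\K$: how the cards are played}

We read a word $w$ from left to right and define three notions recursively.

\begin{enumerate}
\item The letter $j$ is \textit{closed} at the position $x$ if it has accepted one of the positions $x-s+1,\dots,x-1$. Otherwise it is \textit{open} at $x$.
\item The letter $j$ \textit{accepts} the position $x$ if $w_x=j$ and $j$ is open at $x$.
\item The smallest letter open at $x$ is denoted by $f_x$.
\end{enumerate}

A position is accepted by at most one letter. Hence at most $s-1$ of the $s$ letters are closed at $x$, and $f_x$ \textit{always exists}. The set of letters open at $x$ depends only on $w_1,\dots,w_{x-1}$.

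\begin{lemma}\label{LemmaScore}
The score of $j$ equals the number of positions accepted by $j$.
\end{lemma}

\begin{proof}
The positions $g_1<g_2<\cdots$ accepted by $j$ form an almost $s$-stable subset of $A_j(w)$. Let $y_1<\dots<y_m$ be any such subset. We show by induction that $g_i$ exists and $g_i\leq y_i$.

The first element of $A_j(w)$ is accepted, so $g_1\leq y_1$. Next, $y_{i+1}\geq y_i+s\geq g_i+s$. So either $j$ accepts a position strictly between $g_i$ and $y_{i+1}$, or it is open at $y_{i+1}$ and accepts $y_{i+1}$.
\end{proof}

\subsection*{The two moves}

At a position $x$ we allow the following exchanges of symbols:
\begin{align*}
&\textbf{Move 1:}\qquad j\ \longleftrightarrow\ \bar j, \quad\text{where $j$ is closed at $x$;}\\
&\textbf{Move 2:}\qquad *\ \longleftrightarrow\ \bar f_x.
\end{align*}
The position $x$ is \textit{movable} if $w_x$ takes part in one of these exchanges. Since $f_x$ is open, no symbol takes part in two of them.

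\subsection*{The pairing rule}

Given a cell $w$, find its smallest movable position and make the move there. The resulting cell is the partner of $w$.

\medskip

\textbf{Examples} for $s=3$:
\begin{enumerate}
\item The cell $(1\,2\,1\,{*}\,3\,1)$ is paired with $(1\,2\,\bar1\,{*}\,3\,1)$, since the letter $1$ is closed at the third position.
\item The cell $(1\,2\,{*}\,1\,2\,3)$ is paired with $(1\,2\,\bar3\,1\,2\,3)$, since $f_3=3$.
\end{enumerate}

\begin{prop}\label{PropField}
The rule defines a discrete vector field on $\K$. In two paired cells every letter has the same score.
\end{prop}

\begin{proof}
Let $x$ be the smallest movable position of $w$. It is accepted neither before nor after the move. Therefore the move changes neither the positions accepted by any letter, nor the letters open at any position. So $x$ is also the smallest movable position of the partner, and the rule takes the partner back to $w$. One of the two cells is a facet of the other. The scores agree by Lemma \ref{LemmaScore}.
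\end{proof}

\section{Critical cells of the complex $\K$}

A cell is critical exactly when it has no movable position. Let again $s=3$.

\medskip

\textbf{Examples:} the vertex $(1\,2\,3\,1\,2\,3)$ is critical, with scores $2,2,2$. The edge $(\bar2\,1\,2\,3\,1\,2)$ is critical, with scores $2,2,1$.

\textbf{Non-example:} the cell $(\bar2\,1\,\bar3\,\bar1\,2\,3)$ is not critical. Its first three positions are not movable, but the letter $1$ is closed at the fourth one.

\begin{thm}\label{ThmCritical}
A cell $w$ is critical if and only if every symbol $w_x$ is of one of two types:
\begin{enumerate}
\item a letter that is open at $x$;
\item a symbol $\bar j$, where $j$ is open at $x$ and $j\neq f_x$.
\end{enumerate}
The dimension of a critical cell equals $n$ minus the sum of its scores.
\end{thm}

\begin{proof}
These are exactly the symbols that take part in neither move. So each position of a critical cell is either accepted or carries a barred symbol. It remains to apply Lemma \ref{LemmaScore}.
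\end{proof}

\section{Gradient paths and connectivity}

Assign a \textit{rank} to each position $x$ of a cell $w$:
$$
\rho_x(w)=\begin{cases}
0, & \text{if $w_x$ is a letter open at $x$},\\
1, & \text{if } w_x=\bar f_x,\\
2, & \text{if } w_x=*,\\
3, & \text{if $w_x=\bar j$ with $j\neq f_x$},\\
4, & \text{if $w_x$ is a letter closed at $x$}.
\end{cases}
$$
It depends only on $w_1,\dots,w_x$. Put $\rho(w)=(\rho_1(w),\dots,\rho_n(w))$.

\begin{prop}\label{PropAcyclic}
Let $(u,v)$ be a pair, and let $u'\neq u$ be a facet of $v$. Then $\rho(u')$ is lexicographically smaller than $\rho(u)$. Consequently, the vector field is a discrete Morse function.
\end{prop}

\begin{proof}
Let $u$ and $v$ differ at the position $x$, and let $v$ and $u'$ differ at the position $y$. Then $u$ and $u'$ have the same symbols and ranks before $\min(x,y)$, and the same open letters at $\min(x,y)$. We compare the ranks at this position.
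\begin{enumerate}
\item Let $y>x$. The rank at $x$ drops from $4$ to $3$ under Move 1, and from $2$ to $1$ under Move 2.
\item Let $y=x$. Then $u_x$ and $u'_x$ are the two ends of one edge of $T$. Either a closed letter becomes $*$, or $*$ becomes the open letter $f_x$. The rank drops from $4$ to $2$, or from $2$ to $0$.
\item Let $y<x$. The symbol $u_y=v_y$ is barred, and the position $y$ is not movable. So $u_y=\bar j$, where $j$ is open at $y$ and $j\neq f_y$. This symbol becomes $j$ or $*$, and the rank drops from $3$ to $0$ or $2$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{ThmConn}
If $d=n-s(k-1)\geq 2$, then $\U_k$ is $(d-2)$-connected.
\end{thm}

\begin{proof}
By Proposition \ref{PropField}, no cell outside $\U_k$ is paired with a cell of $\U_k$. In a cell outside $\U_k$ all $s$ scores are at most $k-1$. So by Theorem \ref{ThmCritical} the critical cells outside $\U_k$ have dimension at least $d$. By Proposition \ref{PropAcyclic} and Theorem \ref{ThmForman}, the pair $(\K,\U_k)$ is $(d-1)$-connected. Since $\K$ is contractible, the claim follows.
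\end{proof}

\section{From the Morse function to colorings}\label{SecColor}

Let $P(s)$ be the statement of Theorem \ref{ThmSplit}, for all $n$ and $t$, with (3) replaced by the weaker condition that at most $t(s-1)$ points are uncovered. We prove $P(s)$ first for prime $s$ and then for all $s$.

\begin{prop}\label{PropPrime}
$P(s)$ holds if $s$ is prime.
\end{prop}

\begin{proof}
If $n\leq t(s-1)$, take all $X_j$ empty. So let $n>t(s-1)$.

\textbf{Step 1.} Suppose that $n=sk+t(s-1)$ with $k\geq1$. Put $m=(t+1)(s-1)-1$. We have $n-s(k-1)-2=m$, so $\U_k$ is $m$-connected by Theorem \ref{ThmConn}.

To a cell $w$ of $\U_k$ assign a $0/1$ matrix $\Phi(w)$ with rows $i=0,\dots,t$ and columns $j=1,\dots,s$:
\begin{itemize}
\item $\Phi_{0j}(w)=1$ if and only if the score of $j$ is at least $k$;
\item for $i\geq 1$, $\Phi_{ij}(w)=1$ if and only if $A_j(w)$ contains a member of $\C_i$.
\end{itemize}
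The entries can only increase when we pass to a face. Extend $\Phi$ affinely over the simplices of the barycentric subdivision of $\U_k$. The group $\mathbb{Z}_s$ permutes the letters and the columns cyclically, and $\Phi$ is equivariant.

We claim that all rows of $\Phi$ are constant at some point. Otherwise, subtract from each row its mean value and normalize. This gives an equivariant map from $\U_k$ to the unit sphere $S^m$ in the space of matrices with zero row sums. As $s$ is prime, $\mathbb{Z}_s$ acts freely on this sphere. This contradicts Theorem \ref{ThmDold}.

Such a point lies in the relative interior of a simplex spanned by cells $w^0,\dots,w^q$, each a face of the next. Its image is $\sum_l\lambda_l\Phi(w^l)$ with all $\lambda_l>0$. An entry of this matrix is positive exactly when the same entry of $\Phi(w^0)$ equals $1$. Hence all rows of $\Phi(w^0)$ are constant.

The row $0$ of $\Phi(w^0)$ contains a $1$, because $w^0$ lies in $\U_k$. So it consists of ones. A row $i\geq1$ cannot consist of ones, because the sets $A_j(w^0)$ are disjoint and $\nu(\C_i)\leq s-1$. So it consists of zeros. Now choose an almost $s$-stable $k$-subset $X_j$ in each $A_j(w^0)$. These sets contain no member of any $\C_i$, and they leave $n-sk=t(s-1)$ points uncovered.

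\textbf{Step 2.} For general $n$, choose $0\leq e\leq s-1$ such that $s$ divides $n+e-t(s-1)$. Apply Step 1 to the same families on $[n+e]$, and intersect the resulting $k$-sets with $[n]$. An almost $s$-stable set contains at most one of the $e$ new points, so all sizes are now $k-1$ or $k$. At most $t(s-1)$ points of $[n]$ are uncovered.
\end{proof}

\begin{prop}\label{PropProduct}
$P(a)$ and $P(b)$ imply $P(ab)$.
\end{prop}

\begin{proof}
Let $\nu(\C_i)\leq ab-1$ for all $i$. Let $\mathcal{D}_i$ consist of the subsets of $[n]$ that contain $a$ pairwise disjoint members of $\C_i$. Then $\nu(\mathcal{D}_i)\leq b-1$. By $P(b)$ there are disjoint almost $b$-stable sets $M_1,\dots,M_b$ whose sizes differ by at most one, which leave at most $t(b-1)$ points uncovered, and none of which belongs to any $\mathcal{D}_i$.

Thus each $M_l$ contains at most $a-1$ pairwise disjoint members of $\C_i$. Apply $P(a)$ to the linearly ordered set $M_l$ and the members of the $\C_i$ that lie in it. We obtain $a$ disjoint subsets of $M_l$ that contain no member of any $\C_i$. Two points of one such subset are at least $a$ steps apart in $M_l$, hence at least $ab$ apart in $[n]$.

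Repeatedly delete a point from a largest one of these $a$ subsets, until their total size is exactly
$$N_l=\max\big(0,\ |M_l|-t(a-1)\big).$$
Their sizes still differ by at most one. All the numbers $N_l$ lie in $\{N,N+1\}$ for some $N$. So each of the $ab$ sets has size between $\lfloor N/a\rfloor$ and $\lceil (N+1)/a\rceil=\lfloor N/a\rfloor+1$. The number of uncovered points is at most
$$t(b-1)+bt(a-1)=t(ab-1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSplit}]
By the two propositions, $P(s)$ holds for all $s\geq 2$. Append to the right end of $[n]$ disjoint sets $D_1,\dots,D_t$ of new points, with $|D_i|=s-1-\nu(\C_i)$. Add to $\C_i$ the singletons of $D_i$. The enlarged families have $\nu=s-1$, so $P(s)$ applies to them.

The resulting sets $X_j$ avoid all the new points. Hence the number of uncovered points of $[n]$ is at most $t(s-1)-\sum|D_i|=\sum\nu(\C_i)$.
\end{proof}

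\begin{proof}[Proof of Theorem \ref{ThmKneser}]
(1) Take a proper coloring of $\KG^r(\F_s)$ with color classes $\C_1,\dots,\C_t$. Then $\nu(\C_i)\leq r-1\leq\sigma-1$. Apply Theorem \ref{ThmSplit} with $\sigma$ in place of $s$. Every subset of $X_j$ is almost $s$-stable. So a member of $\F$ lying in $X_j$ would belong to some $\C_i$, which is impossible. Therefore $\ecd^\sigma(\F)\leq t(r-1)$.

(2) Here $\ecd^\sigma(\F)=n-\sigma(k-1)$, which gives the lower bound. The upper bound is known \cite{Chen17}. If $s\geq r$, color a set $A$ by $\lceil\min A/(r-1)\rceil$, and note that $\min A\leq n-s(k-1)$. If $s<r$, even the whole hypergraph $\KG^r(\F)$ can be colored with $\lceil (n-r(k-1))/(r-1)\rceil$ colors \cite{AFL}.
\end{proof}

\section{Stable sets on the circle}\label{SecCircle}

We now prove Theorem \ref{ThmCircle}. Since $\F_s^\circ\subseteq\F_s$, the upper bound follows from Theorem \ref{ThmKneser}.

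\subsection*{Case (a): folding the circle}

Reorder the points as $1,\,n,\,2,\,n-1,\,3,\dots$ Neighbors on the cycle are at most two places apart in the new order. So points at cyclic distance less than $s$ are at most $2s-2\leq r-1$ places apart. Hence a set that is almost $r$-stable in the new order is $s$-stable on the cycle. Theorem \ref{ThmKneser}, applied in the new order, gives the lower bound.\qed

\subsection*{Case (b): cutting the circle}

Every $\sigma$-stable set is $s$-stable, so we may assume that $s=\sigma\geq r$. Suppose that $\KG^r(\F_s^\circ)$ has a proper coloring with classes $\C_1,\dots,\C_t$, where
$$t(r-1)<n-s(k-1).$$
Put $b=(r-1)k$. Call a point $x$ \textit{heavy for the color $i$} if for every $Y\subseteq[n]\setminus\{x\}$ with $|Y|\leq b$, some member of $\C_i$ contains $x$ and avoids $Y$. Call $x$ \textit{light} if it is heavy for no color.

\begin{lemma}\label{LemmaLight}
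Among any $s-1$ cyclically consecutive points there is a light one.
\end{lemma}

\begin{proof}
Assume the contrary. After a rotation, $D=\{n-s+2,\dots,n\}$ splits into sets $D_1,\dots,D_t$, where the points of $D_i$ are heavy for the color $i$. Let $\C_i'$ consist of the members of $\C_i$ that avoid $D$. We claim that
$$\nu(\C_i')+|D_i|\leq r-1.$$
If not, we can pick $r$ pairwise disjoint objects, each of which is a member of $\C_i'$ or a single point of $D_i$. Replace the single points, one after another, by members of $\C_i$ through them that avoid the other $r-1$ objects. This is possible, since those objects contain at most $b$ points. We get $r$ pairwise disjoint members of $\C_i$, which is impossible.

Now apply Theorem \ref{ThmSplit} to the families $\C_i'$ on $[n-s+1]$. An almost $s$-stable $k$-subset of $[n-s+1]$ is $s$-stable in $[n]$, so it belongs to some $\C_i'$. Hence $|X_j|\leq k-1$ for all $j$, and
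$$(n-s+1)-s(k-1)\leq\sum\nu(\C_i')\leq t(r-1)-(s-1).$$
This contradicts the assumption on $t$.
\end{proof}

Let $L$ be the set of light points, and let $m=|L|$. By Lemma \ref{LemmaLight} and double counting, $n\leq(s-1)m$.

For each color $i$, let $Z_i$ be the union of a largest collection of pairwise disjoint members of $\C_i$. Then $|Z_i|\leq b$, and $Z_i$ meets every member of $\C_i$. For each $x\in Z_i\cap L$ choose a set $Y_{i,x}\not\ni x$ of size at most $b$ that meets every member of $\C_i$ through $x$. It exists because $x$ is light.

Form a graph on $L$ with two kinds of edges:
\begin{enumerate}
\item the pairs $\{x,y\}$ with $x\in Z_i\cap L$ and $y\in Y_{i,x}\cap L$, for some $i$;
\item the pairs at cyclic distance less than $s$.
\end{enumerate}
This graph has no independent $k$-set. Indeed, such a set would be $s$-stable and would have some color $i$. It would then contain a point $x\in Z_i$ together with a point of $Y_{i,x}$.

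The number of edges of the first kind is at most
$$tb^2<n(r-1)k^2\leq(s-1)(r-1)k^2m.$$
There are at most $(s-1)m$ edges of the second kind. So the average degree $\delta$ satisfies
$$\delta+1<2(s-1)(r-1)k^2+2s-1\leq 2r(s-1)k^2.$$
By Tur\'an's theorem, the graph has an independent set of size at least $m/(\delta+1)$. Therefore $m<2r(s-1)k^3$ and $n<2r(s-1)^2k^3$, contrary to (b).\qed

\subsection*{Two examples}

\begin{enumerate}
\item Let $s=k=2$ and $n=5$. A critical cell is a string of symbols $\bar2$ followed by an alternating string of letters. The critical cells outside $\U_2$ are
$$(\bar2\,\bar2\,\bar2\,1\,2),\quad(\bar2\,\bar2\,\bar2\,2\,1),\quad(\bar2\,\bar2\,\bar2\,\bar2\,1),\quad(\bar2\,\bar2\,\bar2\,\bar2\,2),\quad(\bar2\,\bar2\,\bar2\,\bar2\,\bar2).$$
Their dimensions are at least $3$, so $\U_2$ is simply connected. The conclusion $\chi=3$ is witnessed here by the pentagon
$$\{1,3\},\ \{2,4\},\ \{3,5\},\ \{1,4\},\ \{2,5\}.$$

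\item Let $r=s=k=3$ and $n=13$. The bound of \cite{Chen17} for prime $r$ gives $\chi\geq3$. If three colors sufficed, Theorem \ref{ThmSplit} would give three almost $3$-stable sets that cover at least $13-6=7$ points and contain no colored triple. But one of them has at least three points. So $\chi=4$.
\end{enumerate}

\end{document}
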